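\documentclass{amsart}
\usepackage{fullpage,amssymb,amsmath,mathrsfs}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\renewcommand{\P}{\mathbf P}
\newcommand{\A}{\mathbf A}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\T}{\mathbf T}
\newcommand{\s}{\mathbf S}
\newcommand{\st}[1]{\mathscr{#1}}
\newcommand{\orb}[1]{\mathcal{#1}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\tw}[1]{\widetilde{#1}}
\newcommand{\disc}{\mathfrak d}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\numberwithin{equation}{section}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
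\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A modular minimal model program for spaces of marked covers of the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For covers of $\P^1$ of any degree with a marked fiber of any ramification type, we construct a chain of projective moduli spaces related by variation of GIT. The chain starts at the space of admissible covers, passes through all the spaces of weighted admissible covers, and ends with a morphism to a finite quotient of a Grassmannian. In degree three, its last part is Deopurkar's sequence of flips of the Maroni strata. In degrees three, four and five, a variant of the chain consists of smooth Deligne--Mumford stacks and is a minimal model program from beginning to end. It terminates in a Mori fiber space whose fibers are finite quotients of weighted projective spaces.
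\end{abstract}

\maketitle

\section{Introduction}

A basic aim in the birational study of a moduli space is to find a minimal model program (MMP) in which every model is again a moduli space. For branched covers of $\P^1$, the natural starting point is the space of admissible covers, and the natural way to modify it is to let branch points collide. Deopurkar \cite{De1} showed that for trigonal curves with a marked fiber this idea leads to a sequence of flips ending in a Fano fibration. In this paper we construct such models for covers of every degree. In degrees three, four and five we obtain an entire MMP, starting from admissible covers.

Fix $d\ge 2$, $g\ge 0$ and a permutation $\gamma\in\s_d$. Let $H$ be the space of pairs $(\phi\colon C\to P;\sigma)$, where $P\cong\P^1$, the curve $C$ is smooth and connected of genus $g$, and $\phi$ has degree $d$, has monodromy conjugate to $\gamma$ at $\sigma\in P$, and is simply branched elsewhere. Let $b$ be the number of branch points other than $\sigma$. We assume $b\ge3$. The space $H$ is irreducible \cite{Kl,Na} of dimension $b-2$.

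For $1\le j<b$, Deopurkar \cite{De2} constructed a proper Deligne--Mumford stack $\ov{\orb H}(1/j)$ of weighted admissible covers, in which up to $j$ branch points may coincide. It lies over Hassett's stack $\ov{\orb M}(1/j)$ of weighted rational curves $(P;\Sigma;\sigma)$, where $\Sigma$ is the branch divisor. For $d=3$ and $\gamma=1$, the main theorems of \cite{De1} continue the sequence
\begin{equation}\label{eq:first}
\ov H(1)\dashrightarrow\ov H(1/2)\dashrightarrow\dots\dashrightarrow\ov H(1/(b-1))
\end{equation}
by projective spaces $\ov T^l_{g;1}$ of $l$-balanced triple covers, and identify the new steps as divisorial contractions and flips. This leaves two gaps. First, the construction uses the geometry of triple covers, and for $\gamma\ne1$ it gives properness but no projectivity or birational description. Second, as \cite{De1} points out, the maps in \eqref{eq:first} are not regular even for $d=3$, so \eqref{eq:first} is not exhibited as part of an MMP. One stability condition fills both gaps.

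Let $\st H$ be the big Hurwitz stack of \cite{De2} for our data. It parametrizes connected covers $\phi\colon\orb C\to\orb P$ of twisted nodal rational curves, with no restriction on the multiplicities of $\Sigma$. Set $\orb W=\phi_*O_{\orb C}/O_{\orb P}$. The \emph{special points} of the coarse curve $P$ are $\sigma$ and the nodes. A \emph{tail} is a component with only one special point, and its \emph{degree} is the degree of $\Sigma$ on it. In particular, an irreducible $P$ is a tail of degree $b$. Let $f$ be the function that is linear on each interval $[n,n+1]$ and satisfies $f(n)=n(n-1)/2$ for $n\in\Z$.

On a tail $T$, the bundle $\orb W$ splits as $\bigoplus O(-a_\ell)$, where the $a_\ell$ are rational numbers because of the stack structure \cite[\S10]{De1}. Define the \emph{Maroni invariant} of $T$ by
\[ M(T)=\sum_\ell f(a_\ell).\]
Now let $p\in\Sigma$, with local parameter $x$. After adjoining a root $x^{1/r}$, the normalization of the cover becomes trivial near $p$. Its quotient by the structure sheaf of the cover is $\bigoplus k[[x^{1/r}]]/(x^{m_\ell})$ for some rational numbers $m_\ell$. Define the \emph{$\mu$ invariant} of $p$ by
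\[ \mu(p)=\sum_\ell f(m_\ell).\]

\begin{definition}\label{def:balanced}
Let $2\le j\le b$ and $\theta\in\Q$. A point of $\st H$ is \emph{$(j,\theta)$-balanced} if
\begin{enumerate}
\item all multiplicities of $\Sigma$ are at most $j$, all tails have degree at least $j$, and every component with two special points meets $\Sigma$;
\item $M(T)\le\theta$ for every tail $T$ of degree $j$;
\item $\mu(p)\ge\theta$ for every point $p\in\Sigma$ of multiplicity $j$.
\end{enumerate}
A \emph{wall of level $j$} is a value of $M(T)$ or $\mu(p)$, for $T$ of degree $j$ or $p$ of multiplicity $j$, on some cover satisfying (1).
\end{definition}

Write $\lambda=\det R\pi_*\orb W$ for the Hodge class and $\disc=-2\det\pi_*O_\Sigma$ for the class of the discriminant of $\Sigma$. Set
\[ D_{j,\theta}=-\lambda+\frac{\theta}{j(j-1)}\,\disc.\]
The symbols $\theta+$ and $\theta-$ stand for numbers slightly above and slightly below $\theta$.

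\begin{introtheorem}\label{thm:A}
Let $d$ and $\gamma$ be arbitrary, and let $2\le j\le b$.
\begin{enumerate}
\item The $(j,\theta)$-balanced covers form an open substack $\ov{\orb H}^\theta_j\subset\st H$ with a projective good moduli space $\ov H^\theta_j$. The class $D_{j,\theta}$ descends to $\ov H^\theta_j$. It is ample over $\ov M(1/j)$ if $j<b$, and ample if $j=b$.
\item There are finitely many walls. If $\theta$ is not a wall, then $\ov{\orb H}^\theta_j$ is a proper Deligne--Mumford stack. It equals $\ov{\orb H}(1/(j-1))$ for $\theta\gg0$, and it equals $\ov{\orb H}(1/j)$ for $\theta<0$ and $j<b$.
\item At a wall $\theta$ there are morphisms
\[ \ov H_j^{\theta+}\xrightarrow{\ c_+\ }\ov H_j^{\theta}\xleftarrow{\ c_-\ }\ov H_j^{\theta-}.\]
They are isomorphisms over the locus where the inequalities of Definition~\ref{def:balanced}(2),(3) are strict. The class $\pm\disc$ is $c_\pm$-ample.
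\end{enumerate}
\end{introtheorem}
\begin{proof}
This is Theorem~\ref{thm:main}.
\end{proof}

For $d\ge4$ the stack $\st H$ is in general singular, and it can have components besides the closure of $H$ \cite{De2}. For $d=3,4,5$, Chang \cite{Ch} constructed a smooth replacement $\st R$, the stack of covers with resolvents. It equals $\st H$ for $d=3$. For $d=4,5$ its points carry a second vector bundle, the Casnati--Ekedahl bundle of quadrics, whose dual we add to $\orb W$. The same definitions then give stacks $\ov{\orb R}^\theta_j\subset\st R$. We write $K$ for the canonical class of $\st R$. On a coarse space, $K$ is the log canonical class of the klt pair that records the ramification of the stack.

\begin{introtheorem}\label{thm:B}
Let $d\in\{3,4,5\}$, and let $\gamma$ be arbitrary.
\begin{enumerate}
\item Theorem~\ref{thm:A} holds for $\st R$. Every nonempty $\ov{\orb R}^\theta_j$ is smooth and irreducible, and contains the general point of $H$.
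\item Order the models by increasing $j\ge3$ and then by decreasing $\theta$. The first model is the coarse space of twisted admissible covers. At every wall but the last, $c_+$ is birational with $-K$ relatively ample, and $c_-$ is small and birational with $K$ relatively ample.
\item There is a sequence of $K$-negative extremal divisorial contractions and flips that passes through all the nonempty $\ov R^\theta_j$ with $j\ge 3$ and $\theta$ not a wall. Each of its terms is the good moduli space of an open substack of $\st R$.
\end{enumerate}
\end{introtheorem}
\begin{proof}
Combine Theorem~\ref{thm:main}, Proposition~\ref{prop:dim}, Theorem~\ref{thm:flips} and Corollary~\ref{cor:mmp}.
\end{proof}

We also determine which divisors are contracted at each wall (Theorem~\ref{thm:flips} and Proposition~\ref{prop:strata}). It remains to describe the last wall. Let $\theta_0$ be the lowest wall of level $b$, for $\st H$ or for $\st R$ as the case may be, and let $Z\subset\s_d$ be the centralizer of $\gamma$. For $d=3,4,5$, set $N=4,12,40$, respectively.

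\begin{introtheorem}\label{thm:C}\mbox{}
\begin{enumerate}
\item For every $d$, the reduced space of $\ov H^{\theta_0}_b$ is the quotient of a Grassmannian by $Z$. For $\gamma=1$ it is $\Gr(e,d-1)/\s_d$, where $e$ is the remainder of $g$ modulo $d-1$.
\item For $d\in\{3,4,5\}$, the morphism $\ov R_b^{\theta_0+}\to\ov R_b^{\theta_0}$ is a Mori fiber space. Its reduced fibers are finite quotients of weighted projective spaces. If $b\ge N$, its base is the quotient by $Z$ of a product of at most two Grassmannians.
\item If $d\in\{3,4,5\}$, $\gamma=1$ and $N$ divides $b$, then
\[ \ov R_b^{\theta_0+}\cong\P\bigl(1^{N-1},2^N,\dots,(b/N)^N\bigr)/\s_d,\]
where the exponents are the multiplicities of the weights.
\end{enumerate}
\end{introtheorem}
\begin{proof}
The proof is in Section~\ref{sec:final}.
\end{proof}

For $d\ge6$ we make no claim about the singularities of the models or the sign of $K$. Some restriction on $d$ in Theorem~\ref{thm:C}(2) is necessary. Its conclusion for $b\ge N$ makes $H$ unirational, whereas for $\gamma=1$, $g\ge24$ and $2d\ge g+2$, the space $H$ dominates $M_g$, which is of general type \cite{HM,EH}.

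Let us indicate where the ideas come from. Trading the Maroni invariant against the $\mu$ invariant is the idea of \cite{De1}, and we rely on the properness of the branch morphism proved in \cite{De2,Ch}. The case $d=2$ is due to Fedorchuk \cite{Fe}. The exchange of tails for multiple points also underlies the wall-crossing formulas of Zhou \cite{Zh} and Nesterov \cite{Ne}, and strictly semistable quasimaps are studied by Stephens \cite{St}. Our observation is that the two invariants, defined as above, are the two Hilbert--Mumford weights of $\lambda$ for the rescaling of a tail. This brings the problem within reach of variation of GIT \cite{DH,Th}, used \'etale locally as in \cite{AFSW}. The description of the last model by deformations of one sign is in the spirit of Pinkham \cite{Pi}.

\subsubsection*{Organization}
Section~\ref{sec:big} introduces $\st H$ and $\st R$ in a common notation. Section~\ref{sec:moduli} constructs the moduli spaces. Section~\ref{sec:prelim} contains the dimension estimates for $\st R$, Section~\ref{sec:flips} treats the canonical class, and Section~\ref{sec:final} describes the final model.

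\subsubsection*{Conventions}
The ground field $k$ is algebraically closed of characteristic zero. Line bundles are written additively and have rational coefficients. Twisted curves are balanced \cite{ACV,Ol}, and good moduli spaces are those of \cite{Al}. An isomorphism counts as a small morphism.

\section{The big Hurwitz stacks}\label{sec:big}

Let $\st M$ be the smooth stack of triples $(P;\Sigma;\sigma)$, where $P$ is a connected nodal curve of genus zero, $\Sigma$ is an effective divisor of degree $b$ in its smooth locus, and $\sigma\notin\Sigma$ is a smooth point. Both $\st H$ and $\st R$ are stacks of maps to a quotient $[Y/G]$, with $Y$ affine and $G$ reductive. In each case we fix a faithful representation $W$ of $G$.

For $\st H$, take $\dim W=d-1$ and $G=\GL(W)$. Let $Y$ be the scheme of commutative algebra structures on $k\oplus W$ with unit $(1,0)$ for which $W$ is the kernel of the trace. Then $[Y/G]$ is the stack of schemes of length $d$. Let $\Delta$ be the discriminant.

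For $\st R$, take $Y$ to be the representation $V$ in the following table. Here $\dim E=d-1$, and $\dim F$ is $0,2,5$ for $d=3,4,5$. Set $W=E^\vee\oplus F^\vee$.
\[
\begin{array}{c|c|c}
d&G&V\\ \hline
3&\GL(E)&\Sym^3E\otimes\det E^\vee\\
4&\{(g_1,g_2)\in\GL(E)\times\GL(F):\det g_1=\det g_2\}&\Sym^2E\otimes F^\vee\\
5&\{(g_1,g_2)\in\GL(E)\times\GL(F):(\det g_1)^2=\det g_2\}&\wedge^2F\otimes E\otimes\det E^\vee
\end{array}
\]
We have $\dim G=\dim V=N$ and $\det V=(\det E)^{\otimes2}$. A vector $v\in V$ defines a subscheme $I_v\subset\P E=\P^{d-2}$, cut out by a cubic, by two conics, or by five Pfaffians. We use the structure theorems of \cite{Mi,CE,Ca}, in the form given in \cite{LVW,Ch}. They say that $v$ defines an algebra structure on $k\oplus E^\vee$, and that this identifies $[\{v:I_v\text{ is finite}\}/G]$ with the stack of Gorenstein schemes of length $d$. Again let $\Delta$ be the discriminant of this algebra.

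In both cases $\{\Delta\ne0\}$ is a single orbit with stabilizer $\s_d$, so $B\s_d$ is open in $[Y/G]$. Let $\st X$ denote either $\st H$ or $\st R$. A point of $\st X$ is a twisted curve $\orb P$ of genus zero with a marking $\sigma$, together with a representable map $\orb P\to[Y/G]$ that sends the generic points and the special points to $B\s_d$. We require that the associated cover be connected, that its monodromy at $\sigma$ be conjugate to $\gamma$, and that the pullback $\Sigma$ of $\{\Delta=0\}$ have degree $b$. These are open and closed conditions.

\begin{theorem}[{\cite[\S3]{De2}, \cite[Theorem~8.4]{Ch}}]\label{thm:proper}
The stack $\st X$ is algebraic, and the branch morphism $\br\colon\st X\to\st M$ is proper and of Deligne--Mumford type.
\end{theorem}

Let $\orb W$ be the vector bundle on $\orb P$ associated with $W$, and define $\lambda$ and $M(T)$ from $\orb W$ as in the introduction. To define $\mu(p)$ in general, choose $r$ so that the $\s_d$-torsor becomes trivial over $k((x^{1/r}))$. Then $\orb W\otimes k[[x^{1/r}]]$ is a lattice in $W((x^{1/r}))$. It has a basis $x^{m_\ell}e_\ell$, where the $e_\ell$ form a basis of $W[[x^{1/r}]]$. The \emph{exponents} $m_\ell$ do not depend on the choices, and we set $\mu(p)=\sum f(m_\ell)$. For $\st H$ this agrees with the earlier definition.

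The next statement is proved for $\st H$ in \cite{De2}. We give an argument that covers both stacks.

\begin{proposition}\label{prop:ample}
The class $-\lambda$ is ample on the coarse space of every fiber of $\br$.
\end{proposition}
\begin{proof}
Let $S$ be a normal proper variety with a finite map to the fiber over $(P;\Sigma;\sigma)$. It suffices to prove that $-\lambda$ is ample on $S$, and we may replace $S$ by a finite cover.

The normalization of the family of twisted curves is a constant family $\orb P'\times S$, since it consists of root stacks over the components of $P$. At a node, $\orb W$ is associated with an $\s_d$-torsor, so it is trivialized by a finite \'etale cover of $S$. Hence we may compute $\lambda$ on $\orb P'\times S$. Over $(\orb P'\setminus\Sigma)\times S$ our family is an $\s_d$-torsor. By the K\"unneth formula for the fundamental group, after another finite \'etale cover of $S$ this torsor is constant away from the special points. By normality it is then constant on all of $(\orb P'\setminus\Sigma)\times S$. So there are a fixed bundle $\orb W_0$ on $\orb P'$ and an integer $n$ with
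\[ \orb W_0(-n\Sigma)\subset\orb W\subset\orb W_0(n\Sigma).\]
These inclusions stay injective on the fibers over $S$. Thus $\orb W/\orb W_0(-n\Sigma)$ defines a map from $S$ to a Grassmannian of subspaces of $H^0(\orb W_0(n\Sigma)/\orb W_0(-n\Sigma))$, and $-\lambda$ is the pullback of the Pl\"ucker class.

Since $W$ is faithful, the subspace determines the extension of the $G$-bundle across $\Sigma$. It therefore determines the map $\orb P'\to[Y/G]$. There are only finitely many ways to glue at the nodes. So the map to the Grassmannian is finite.
\end{proof}

\section{The moduli of $(j,\theta)$-balanced covers}\label{sec:moduli}

Let $\st M_j\subset\st M$ be defined by Definition~\ref{def:balanced}(1), and set $\st X_j=\br^{-1}\st M_j$. The condition says that the multiplicities are at most $j$ and that $\omega_P(\sigma+\epsilon\Sigma)$ is ample for $\epsilon$ slightly larger than $1/j$. So $\st M_j$ is open and of finite type. Set $S_j=\ov M(1/j)$ for $j<b$, and $S_b=\Spec k$.

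\subsection{Charts for $\st M_j$}\label{sec:charts}
Assume first that $j<b$. Contracting the tails of degree $j$ and pushing $\Sigma$ forward, as in the construction of the reduction morphisms of \cite{Ha}, gives a morphism $\st M_j\to\ov{\orb M}(1/j)$.

Take a point of $\ov{\orb M}(1/j)$ at which $\Sigma$ has exactly $h$ points of multiplicity $j$. On a small affine \'etale neighborhood $U$ we can write $\Sigma=\Sigma_1\sqcup\dots\sqcup\Sigma_h\sqcup\Sigma'$, where each $\Sigma_i$ has degree $j$ and no fiber of $\Sigma'$ has a $j$-fold point. Choose a relative \'etale coordinate $x_i$ near $\Sigma_i$ that embeds $\Sigma_i$ in $\A^1_U$. After a translation, $\Sigma_i$ has the equation
\[ x_i^j+c_{i2}x_i^{j-2}+\dots+c_{ij}=0.\]
This is the miniversal deformation of a $j$-fold point, and the $\Sigma_i$ deform independently. We may therefore assume that $(c_{i\nu})\colon U\to\A^{(j-1)h}$ is smooth.

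Let $\tw U$ be the affine scheme over $U$ with new coordinates $q_i$ and $\alpha_{i\nu}$, subject to
\[ c_{i\nu}=q_i^\nu\alpha_{i\nu}\qquad(1\le i\le h,\ 2\le\nu\le j).\]
It is smooth over $\A^{jh}$. Pull the curve back to $\tw U$ and blow up the loci $\{x_i=q_i=0\}\subset\Sigma_i$. The result is a nodal curve with a new tail over $\{q_i=0\}$. The node of this tail has smoothing parameter $q_i$, and $z_i=x_i/q_i$ is an affine coordinate on the tail. Replace $\Sigma_i$ by the divisor
\begin{equation}\label{eq:tail}
z_i^j+\alpha_{i2}z_i^{j-2}+\dots+\alpha_{ij}=0.
\end{equation}
The torus $\T=\Gm^h$ acts on this family. The one-parameter subgroup $\rho=(n_1,\dots,n_h)$ acts by
\begin{equation}\label{eq:action}
q_i\mapsto t^{-n_i}q_i,\qquad \alpha_{i\nu}\mapsto t^{\nu n_i}\alpha_{i\nu},\qquad z_i\mapsto t^{n_i}z_i.
\end{equation}
The ring of invariant functions on $\tw U$ is $O(U)$.

\begin{lemma}\label{lem:chart}
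The morphism $\iota\colon[\tw U/\T]\to\st M_j\times_{\ov{\orb M}(1/j)}U$ defined by this family is an isomorphism.
\end{lemma}
\begin{proof}
Fix $u\in U$. An object of the target over $u$ is given by choosing, at each $j$-fold point, either no tail or a tail of degree $j$. Translations of the affine line let us write a tail in the form \eqref{eq:tail}, so tails of degree $j$ form the groupoid $[\A^{j-1}/\Gm]$. The two choices correspond to $q_i\ne0$ and $q_i=0$. Hence $\iota$ is an equivalence on $k$-points. In particular it is representable.

Both stacks are smooth, and $\iota$ is an isomorphism where all $q_i\ne0$. The smooth divisor $\{q_i=0\}$ is the scheme-theoretic preimage of a smooth boundary divisor. It maps bijectively to that divisor, hence by a generically \'etale map. So $\iota$ is \'etale in codimension one. The vanishing locus of its Jacobian determinant is a divisor, so $\iota$ is \'etale everywhere. A representable \'etale map that is an equivalence on $k$-points is an isomorphism.
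\end{proof}

For $j=b$ the curve $P$ is irreducible, and $\st M_b=[\A^{b-1}/\Gm]$ by \eqref{eq:tail}. We include this case by setting $U=\Spec k$, $h=1$, $q_1=0$ and $\tw U=\A^{b-1}$.

Let $L$ be a line bundle on $\st X_j$ that is ample on the fibers of $\br$. Let $X$ be the coarse space of $\st X\times_{\st M}\tw U$. By Theorem~\ref{thm:proper}, $X$ is projective over $\tw U$, and $L$ defines a $\T$-linearized ample class on it. For $\xi\in X$, the limit $\xi_0=\lim_{t\to0}\rho(t)\xi$ exists if and only if it exists in $\tw U$. By \eqref{eq:action}, this means:
\begin{equation}\label{eq:allowed}
\begin{split}
&n_i>0\text{ only if }q_i=0,\text{ that is, only if $\xi$ has an $i$th tail }T_i;\\
&n_i<0\text{ only if all }\alpha_{i\nu}=0,\text{ that is, only if \eqref{eq:tail} is a $j$-fold point }p_i.
\end{split}
\end{equation}
For such $\rho$, pull $L$ back along the orbit map $\A^1\to X$. Let $\wt_\rho(L,\xi)$ be the order at $t=0$ of a nonzero invariant rational section. It depends only on the action of $\rho$ on $L|_{\xi_0}$. Call $\xi$ \emph{$L$-semistable} if all these weights are non-negative, and \emph{$L$-stable} if they are positive for $\rho\ne0$.

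\begin{proposition}\label{prop:git}
The $L$-semistable points form an open substack of $\st X_j$. It has a good moduli space, projective over $S_j$, to which $L$ descends as a relatively ample class. The stable points form a saturated open substack of it. If every semistable point is stable, the semistable locus is a proper Deligne--Mumford stack.
\end{proposition}
\begin{proof}
The Hilbert--Mumford criterion holds for a linearly reductive group acting on a scheme projective over an affine scheme of finite type, provided one tests only the one-parameter subgroups that have a limit \cite[Corollary~1.1]{GHH}. So our notions are those of GIT on $X$. The good quotient $\Proj\bigoplus_n H^0(X,nL)^{\T}$ is projective over $U$. In characteristic zero it is also the good moduli space of the semistable part of $[(\st X\times_{\st M}\tw U)/\T]$. This settles the existence statements for $j=b$.

For $j<b$, Lemma~\ref{lem:chart} identifies $H^0(X,nL)^{\T}$ with the sections over $U$ of the direct image of $nL$ on $\ov{\orb M}(1/j)$. So the semistable loci glue, and the quotients glue to a stack projective over $\ov{\orb M}(1/j)$. Its coarse space is the required good moduli space.

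Finally, $\T$ acts properly on the stable locus of $X$, and the map from $\st X\times_{\st M}\tw U$ to $X$ is proper. If all semistable points are stable, it follows that the semistable locus has finite automorphism groups and is proper over its moduli space.
\end{proof}

\subsection{Graded tails}\label{sec:graded}
Consider a tail with affine coordinate $z$ and with stabilizer of order $r$ at the special point $z=\infty$. Call it \emph{graded} if some positive power of the scaling action of $\Gm$ on $z$ lifts to the map to $[Y/G]$. A graded tail is branched only at $z=0$, so its $\s_d$-torsor is trivial on $\Spec k[z^{-1/r}]$. The sections of $\orb W$ over the $z$-line therefore form a graded submodule
\begin{equation}\label{eq:graded}
\bigoplus_\ell k[z]\,z^{a_\ell}e_\ell\subset W[z^{\pm1/r}].
\end{equation}
Here the $e_\ell$ are a basis of $W$ consisting of eigenvectors of the monodromy, and the eigenvalue of $e_\ell$ determines $a_\ell$ modulo $\Z$. We see that $\orb W\cong\bigoplus O(-a_\ell)$, and that the exponents at $0$ are the same numbers $a_\ell$. So $M=\mu$ on a graded tail.

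The \v Cech complex of the summand $O(-a)$ shows that $H^0$ has the basis $z^{a+n}$ with $n\ge0$ and $a+n\le0$, and that $H^1$ has the basis $z^{a-n}$ with $n\ge1$ and $a-n>0$. Therefore
\begin{equation}\label{eq:f}
(\text{sum of the degrees in }H^1)-(\text{sum of the degrees in }H^0)=f(a)=\tfrac12a(a-1)+\tfrac12\{a\}(1-\{a\}),
\end{equation}
where $\{a\}$ is the fractional part. All of this, and the next lemma, holds for any representation of $G$ in place of $W$.

Now let $\xi$ and $\rho$ satisfy \eqref{eq:allowed}. The limit $\xi_0$ is fixed by $\rho$, and its automorphism group over $\tw U$ is finite. So a multiple of $\rho$ acts on the object $\xi_0$. Each tail of $\xi_0$ with $n_i\ne0$ is thus graded, and the action on the other components is trivial.

\begin{lemma}\label{lem:limit}
If $n_i>0$, the $i$th tail of $\xi_0$ has the same splitting type as $T_i$. If $n_i<0$, its exponents at $z_i=0$ are those of $\xi$ at $p_i$.
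\end{lemma}
\begin{proof}
Replace $\rho$ by a sufficiently divisible multiple. Then the orbit extends to a family over $k[[t]]$ with special fiber $\xi_0$. Let $\orb W'$ be its vector bundle. Write $n=n_i$, let $x$ be the coordinate $z_i$ on $\xi$, and let $z=t^nx$ be the coordinate $z_i$ on the family. We use that a vector bundle on a regular surface is determined, inside its generic fiber, by its restriction to the complement of finitely many closed points.

Suppose $n>0$. The $i$th tail is a constant twisted curve over $k[[t]]$. Trivialize the torsor along $z=\infty$, so that the completion of $\orb W'$ there is $W[[t,z^{-1/r}]]$. A splitting of $\orb W|_{T_i}$ gives a basis over $k[x]$ of the form
\[ w_\ell=x^{a_\ell}\bigl(e_\ell+O(x^{-1/r})\bigr),\]
where the $e_\ell$ are a basis of $W$. We have
\[ t^{na_\ell}w_\ell=z^{a_\ell}\bigl(e_\ell+O(t^{n/r}z^{-1/r})\bigr).\]
So the bundle $\bigoplus O(-a_\ell)\cdot t^{na_\ell}w_\ell$ agrees with $\orb W'$ over $t\ne0$ and in a formal neighborhood of $z=\infty$. The two then agree at the generic point of the special fiber, and hence everywhere.

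Suppose $n<0$. Choose $r$ and a basis $x^{m_\ell}e_\ell(x^{1/r})$ as in the definition of $\mu(p_i)$. We work on $\Spec k[[t,z^{1/r}]]$, where $x^{1/r}=t^{-n/r}z^{1/r}$ is regular and the branch divisor is $z^j=0$. The torsor on $\{z\ne0\}$ is trivial over $\{tz\ne0\}$, so it is trivial by normality. Hence the $e_\ell(x^{1/r})$ are a basis of $\orb W'$ on $\{z\ne0\}$. The $x^{m_\ell}e_\ell(x^{1/r})$ are a basis on $\{t\ne0\}$. It follows that the $z^{m_\ell}e_\ell(x^{1/r})$ are a basis away from the closed point, and hence everywhere. At $t=0$ we get the basis $z^{m_\ell}e_\ell(0)$.
\end{proof}

\begin{proposition}\label{prop:weight}
If $\xi$ and $\rho$ satisfy \eqref{eq:allowed}, then
\[ \wt_\rho(D_{j,\theta},\xi)=\sum_{n_i>0}n_i\bigl(\theta-M(T_i)\bigr)+\sum_{n_i<0}n_i\bigl(\theta-\mu(p_i)\bigr).\]
\end{proposition}
\begin{proof}
We compute at $\xi_0$. The function $t^{-n_i}z_i$ is invariant, so an element of degree $c$ in $z_i$ has weight $-n_ic$. On the $i$th tail, $O_\Sigma$ has the basis $1,z_i,\dots,z_i^{j-1}$. So $\disc$ has weight $\sum n_i\,j(j-1)$.

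Let $\orb P'$ be the union of the components on which the action is trivial. It contributes nothing to the weight of $\lambda$. The kernel of $\orb W\to\orb W|_{\orb P'}$ is the sum, over the tails with $n_i\ne0$, of the subsheaves of $\orb W$ vanishing at the node. The fiber at the node has degree zero, so the vanishing condition does not affect the weight. By \eqref{eq:f}, such a tail contributes $n_i\sum_\ell f(a_\ell)$ to the weight of $\lambda$. By Lemma~\ref{lem:limit}, this is $n_iM(T_i)$ if $n_i>0$ and $n_i\mu(p_i)$ if $n_i<0$.
\end{proof}

\begin{theorem}\label{thm:main}
Theorem~\ref{thm:A} holds for both $\st H$ and $\st R$. Every wall of level $j$ is the Maroni invariant of a graded tail of degree $j$ on some point of $\st X_j$.
\end{theorem}
\begin{proof}
The class $\disc$ comes from $\st M$, so $D_{j,\theta}$ is ample on the fibers of $\br$ by Proposition~\ref{prop:ample}. The conditions \eqref{eq:allowed} for different $i$ are independent. So Proposition~\ref{prop:weight} shows that the $D_{j,\theta}$-semistable points are the $(j,\theta)$-balanced ones, and that the stable points are those for which the inequalities are strict. Proposition~\ref{prop:git} and the projectivity of $S_j$ give (1).

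Apply Lemma~\ref{lem:limit} with a single nonzero $n_i$. It shows that every wall is the Maroni invariant of a graded tail. Since $\st X_j$ is of finite type, only finitely many splitting types occur on its tails. So there are finitely many walls. Away from them, semistable points are stable and Proposition~\ref{prop:git} applies. For $\theta\gg0$, conditions (2) and (3) of Definition~\ref{def:balanced} say that there is no $j$-fold point. For $\theta<0$ they say that there is no tail of degree $j$, because $f\ge0$. This proves (2).

The $(j,\theta\pm)$-balanced covers are $(j,\theta)$-balanced, and these inclusions induce $c_\pm$. The $D_{j,\theta}$-stable locus is saturated and lies in all three stacks, so $c_\pm$ is an isomorphism over its image. Lastly, the class
\[ D_{j,\theta\pm\epsilon}=D_{j,\theta}\pm\frac{\epsilon}{j(j-1)}\,\disc\]
is ample over $S_j$ on the source of $c_\pm$, while $D_{j,\theta}$ is pulled back from the target. This proves (3).
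\end{proof}

\begin{remark}
Let $d=3$, $\gamma=1$ and $j=b$. If $m+n=g+2$ and $n-m=l$, then $f(m)+f(n)=(l^2+g(g+2))/4$. For this value of $\theta$, the space $\ov H_b^{\theta+}$ is the space $\ov T^l_{g;1}$ of \cite{De1}. The relations in \cite[\S7]{De1} show that $4D_{b,\theta}$ is the divisor called $D_l$ there.
\end{remark}

\section{The geometry of $\ov R^\theta_j$: Preliminaries}\label{sec:prelim}

In this section and the next, $d\in\{3,4,5\}$. We need to know that triple points of $\Sigma$ occur in codimension two on $\st R$. Chang \cite{Ch} proves stronger estimates for $d\le4$, and for $d=5$ assuming a conjecture about an Igusa zeta function. What we need has a direct proof in all three degrees.

\begin{lemma}\label{lem:mult}
For $e\le3$, the locus where $\Delta$ has multiplicity at least $e$ has codimension at least $e$ in $V$.
\end{lemma}
\begin{proof}
Let $V'\subset V$ be the open set where $I_v$ is finite and curvilinear. Then $[V'/G]$ is the stack of curvilinear schemes of length $d$, which is smoothly covered by the space of monic polynomials. At a polynomial with $d-e$ distinct roots the discriminant has multiplicity $e$, and such polynomials form a locus of codimension $e$. So it suffices to show that $V\setminus V'$ has codimension at least three.

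If $d=5$, regard $v$ as a skew matrix of linear forms on $\P^3$. Discard those $v$ that vanish at some point, which form a closed set of codimension $7$. For the remaining $v$, the scheme $I_v$ is the preimage of $\Gr(2,5)\subset\P^9$, which is smooth of codimension three. So in all three degrees $I_v$ is cut out locally by $d-2$ equations in $d-2$ variables.

Let $I=\{(v,p):p\in I_v\}$. The value and the first derivative of $v$ at a given $p$ can be prescribed freely. Hence $I$ is irreducible of dimension $N$, and for fixed $p$ and $v(p)$ the Jacobian matrix of the local equations is an arbitrary square matrix. So the locus $I_1\subset I$ where the Jacobian is singular is irreducible of dimension $N-1$. The locus where it has corank at least two has dimension at most $N-4$. The image of the latter contains every $v$ for which $I_v$ is finite but not curvilinear.

The map $I_1\to V$ has a finite nonempty fiber over any $v\in V'$ with $\Delta(v)=0$. The positive-dimensional components of the fibers of $I\to V$ lie in $I_1$, so they fill a proper closed subset of it. This subset has dimension at most $N-2$, and its image in $V$ has dimension at most $N-3$.
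\end{proof}

For a point of $\st R$, let $\ad$ and $\orb V$ be the bundles on $\orb P$ associated with the adjoint representation and with $V$. The tangent complex of $[V/G]$ pulls back to $\ad\to\orb V$. This map is an isomorphism away from $\Sigma$, so we have an exact sequence
\begin{equation}\label{eq:N}
0\to\ad\to\orb V\to\orb N\to0
\end{equation}
with $\orb N$ a torsion sheaf of length $\deg\orb V=b$. As $H^1(\orb N)=0$, the stack $\st R$ is smooth over the stack of pointed twisted curves, with relative tangent space $H^0(\orb N)$; see \cite[\S8]{Ch}. The stack of twisted curves is smooth, and smooth curves are dense in it \cite{Ol}.

\begin{proposition}\label{prop:dim}\mbox{}
\begin{enumerate}
\item The stack $\st R$ is smooth and irreducible, and the points of $H$ are dense in it.
\item The locus where $\Sigma$ has a point of multiplicity at least three has codimension at least two in $\st R$.
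\item For $\theta\gg0$, the space $\ov R^\theta_3$ is the coarse space $\ov H(1)$ of twisted admissible covers.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix a pointed twisted curve $\orb P$, and let $\st R_{\orb P}$ be the fiber of $\st R$ over it. Let $A=\sum e_ip_i$ be an effective divisor away from the special points, with all $e_i\le3$. The restriction map $\st R_{\orb P}\to[V(A)/G(A)]$ is smooth, because its obstructions lie in $H^1(\orb N\otimes O(-A))=0$.

We claim that the condition $\Sigma\ge A$ has codimension at least $\deg A$ in $\st R_{\orb P}$. It suffices to show that $\Delta=0$ has codimension at least $e$ in $V(k[x]/x^e)$, for $e\le3$. Sort the jets $v_0+v_1x+\cdots$ by the multiplicity of $\Delta$ at $v_0$. If the multiplicity is one, we get $e$ independent conditions. If it is at least $e$, we apply Lemma~\ref{lem:mult}. In the remaining case the multiplicity is two and $e=3$. Then $v_0$ satisfies two conditions by Lemma~\ref{lem:mult}, and $v_1$ satisfies a nonzero quadratic equation. This proves the claim.

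Taking $A=3p$ and letting $p$ vary gives (2). Taking $A=2p$ shows that the points with $\orb P$ smooth and $\Sigma$ reduced are dense. A simply branched cover has a unique resolvent \cite{Ch}, so these are the points of $H$. This gives (1).

For $\theta\gg0$ we have $\ov{\orb R}^\theta_3=\br^{-1}\ov{\orb M}(1/2)$. Taking $A=\Sigma$ shows that its coarse space is finite over $\ov M(1/2)$. A tail with two distinct points has no moduli, so $\ov M(1)\cong\ov M(1/2)$. Thus $\ov R^\theta_3$ is the normalization of $\ov M(1)$ in the function field of $H$. The same is true of $\ov H(1)$ \cite{ACV}.
\end{proof}

\section{The canonical class and the flips}\label{sec:flips}

\begin{proposition}\label{prop:K}
Let $j\ge3$, and let $\xi$ and $\rho$ satisfy \eqref{eq:allowed}. Then $\wt_\rho(-K,\xi)=\sum n_i\kappa_i$, where $\kappa_i>0$ depends only on the numerical type of the $i$th tail of $\xi_0$.
\end{proposition}
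\begin{proof}
The class $-K$ is the sum of $\det\pi_*\orb N$ and the anticanonical class of the stack of twisted curves. Only the tails with $n_i\ne0$ contribute to either weight. Fix one, with coordinate $z$ and stabilizer of order $r$, and divide all weights by $n_i$.

The tail has the infinitesimal automorphisms $z\partial_z$ and $\partial_z$, of weights $0$ and $1$. Its node has smoothing parameter $q_i^{1/r}$, which gives a deformation of weight $-1/r$. So the stack of twisted curves contributes $-1-1/r$. If $j=b$ there is no node, and it contributes $-1$.

On the tail, write $\orb V=\bigoplus O(v_\ell)$ and $\ad=\bigoplus O(u_\ell)$. Then $\sum v_\ell=j$ and $\sum u_\ell=0$. The two bundles are isomorphic near $z=\infty$, so the $v_\ell$ and the $u_\ell$ have the same residues modulo $\Z$. By \eqref{eq:N} and \eqref{eq:f}, the contribution of $\det H^0(\orb N)$ is
\[ \sum f(-v_\ell)-\sum f(-u_\ell)=\frac{Q+j}2,\qquad\text{where}\quad Q=\sum v_\ell^2-\sum u_\ell^2.\]

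To compute $Q$, write the degrees of the summands of $E$ as their mean plus numbers $y_\ell$ with $\sum y_\ell=0$. Set $Q_E=\sum y_\ell^2$, and define $Q_F$ in the same way. For $n$ numbers $y_\ell$ of sum zero, the sum of the squares of the weights is $2n\sum y_\ell^2$ on the adjoint representation, $(n+2)\sum y_\ell^2$ on $\Sym^2$, and $(n-2)\sum y_\ell^2$ on $\wedge^2$. For $n=2$ it is $10\sum y_\ell^2$ on $\Sym^3$. The mean of the $v_\ell$ is $j/N$. Therefore
\[
Q=\frac{j^2}{N}+
\begin{cases}
(10-4)\,Q_E&\text{if }d=3,\\
(10-6)\,Q_E+(6-4)\,Q_F&\text{if }d=4,\\
(10-8)\,Q_E+(12-10)\,Q_F&\text{if }d=5.
\end{cases}
\]
In each case $Q>0$, and so
\[ \kappa_i\ge\frac{Q+j}{2}-1-\frac1r>\frac j2-1-\frac1r.\]
The right side is non-negative for $j\ge4$. If $j=3$, then $E$ has degree $3/2$ on the tail. So $r$ is even, and the right side is again non-negative.
\end{proof}

\begin{theorem}\label{thm:flips}
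Let $3\le j\le b$, and let $\theta$ be a wall of level $j$. Then $-K$ is $c_+$-ample and $K$ is $c_-$-ample.

If $(j,\theta)\ne(b,\theta_0)$, then $c_+$ and $c_-$ are birational morphisms of normal varieties, and $c_-$ is small. The divisors contracted by $c_+$ are those whose general point has a tail of degree $j$ with Maroni invariant $\theta$.
\end{theorem}
\begin{proof}
Set $L_\pm=D_{j,\theta}\mp\epsilon K$ for a small $\epsilon>0$. These classes are ample on the fibers of $\br$ over $\st M_j$, since $\st M_j$ is of finite type. By Propositions~\ref{prop:weight} and~\ref{prop:K},
\[ \wt_\rho(L_\pm,\xi)=\sum_{n_i>0}n_i\bigl(\theta\pm\epsilon\kappa_i-M(T_i)\bigr)+\sum_{n_i<0}n_i\bigl(\theta\pm\epsilon\kappa_i-\mu(p_i)\bigr).\]
The $\kappa_i$ are positive and take finitely many values. So the $L_\pm$-semistable locus is $\ov{\orb R}_j^{\theta\pm}$. By Proposition~\ref{prop:git}, the class $L_\pm$ is ample on $\ov R_j^{\theta\pm}$ over $S_j$. Since $D_{j,\theta}$ comes from $\ov R^\theta_j$, the first assertion follows.

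The three spaces are normal because the stacks are smooth. If $j<b$, the general point of $H$ is clearly $D_{j,\theta}$-stable. For $j=b$, the open substack $\ov{\orb R}_b^{\theta_0}$ contains a graded tail, so it is dense. Thus the general point has Maroni invariant $\theta_0$, and it is stable for $\theta>\theta_0$. So $c_\pm$ is birational.

A point of $\ov{\orb R}_j^{\theta-}$ that is not $D_{j,\theta}$-stable has a $j$-fold point. By Proposition~\ref{prop:dim}(2), such points have codimension at least two. So $c_-$ is small. Since $c_-$ is surjective, the complement of the stable locus in $\ov R^\theta_j$ also has codimension at least two. Hence $c_+$ contracts a divisor exactly when its general point is not $D_{j,\theta}$-stable. On $\ov{\orb R}_j^{\theta+}$, this means having a tail of degree $j$ with $M=\theta$.
\end{proof}

The morphism $c_+$ may contract a face of dimension greater than one. It can be broken into extremal steps without leaving the realm of moduli spaces.

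\begin{corollary}\label{cor:mmp}
For $j\ge3$ and $(j,\theta)\ne(b,\theta_0)$, the map $\ov R_j^{\theta+}\dashrightarrow\ov R_j^{\theta-}$ is a composite of $K$-negative extremal divisorial contractions and flips. Every intermediate model is the good moduli space of an open substack of $\ov{\orb R}^\theta_j$.
\end{corollary}
\begin{proof}
The spaces $\ov R_j^{\theta\pm}$ are coarse spaces of smooth Deligne--Mumford stacks, so they are $\Q$-factorial and their pairs are klt. Run an MMP with scaling for $K$ on $\ov R_j^{\theta+}$ over $\ov R_j^\theta$. Since $c_+$ is birational, it terminates in a log terminal model \cite[Corollary~1.4.2]{BCHM}. By Theorem~\ref{thm:flips} and the negativity lemma, $\ov R_j^{\theta-}$ is also a log terminal model. It is $\Q$-factorial and $K$ is relatively ample on it, so it is the only one.

An intermediate model is a birational contraction of $\ov R_j^{\theta+}$ over $\ov R_j^\theta$. It is therefore $\Proj\bigoplus_n(c_+)_*O(nL)$ for some class $L$. By Proposition~\ref{prop:dim}(2), the complement of $\ov{\orb R}_j^{\theta+}$ in the smooth stack $\ov{\orb R}_j^\theta$ has codimension at least two. So $L$ and the local sections of its multiples extend to $\ov{\orb R}_j^\theta$. The model is then the GIT quotient of $\ov{\orb R}_j^\theta$ by $L$, relative to $\ov R^\theta_j$, which is the good moduli space of the semistable locus.
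\end{proof}

\section{The final model}\label{sec:final}

We now take $j=b$, and we return to $\st X=\st H$ or $\st R$. The base curve is $\P^1$ with a stabilizer at $\infty$ whose order $r$ is that of $\gamma$. Consider the objects of $\st X\times_{\st M}\A^{b-1}$ together with a numbering of the fiber over $z^{-1/r}=0$ for which the monodromy equals $\gamma$. They have no automorphisms. By Proposition~\ref{prop:ample}, they form a scheme $\widehat X$ projective over $\A^{b-1}$. The group $Z$ acts by changing the numbering, and $\Gm$ acts by scaling $z^{1/r}$. The two actions commute, and $\widehat X/Z$ is the space $X$ of Section~\ref{sec:charts}. The $\Gm$-fixed points are the graded tails. For $\st X=\st R$, the scheme $\widehat X$ is smooth of dimension $b-1$.

\subsection{The Maroni strata}
By Theorem~\ref{thm:flips}, the contraction at a wall $\theta>\theta_0$ of level $b$ is small unless some splitting type with $M=\theta$ occurs in codimension one. This can be read off from the splitting type.

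\begin{proposition}\label{prop:strata}
In $\st R_b$, the locus where $E$ and $F$ have given splitting types is empty or of pure codimension $h^1(\ad)-h^1(\orb V)$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:limit}, the preimage of this locus in $\widehat X$ is the union of the attracting sets of the fixed components of that type. By \cite{BB}, the codimension of an attracting set is the number of negative weights on the tangent space at a fixed point. As a representation, this tangent space is $H^0(\orb N)$ with the translation direction, of weight one, removed. Negative weights correspond to positive degrees in $z$. By Section~\ref{sec:graded}, $H^0$ of a graded vector bundle lies in degrees $\le0$ and $H^1$ lies in degrees $>0$. The cohomology sequence of \eqref{eq:N} now gives the formula.
\end{proof}

For $d=3$, $\gamma=1$ and $E=O(m)\oplus O(m+l)$ with $l\ge1$, the codimension is $\min(l-1,m)$. It equals one only for $l=2$ and for $l=g\ge2$. These are the Maroni and hyperelliptic contractions of \cite{De1}.

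\subsection{The lowest wall}
Let $\widehat X_0\subset\widehat X$ be the locus where $M=\theta_0$. The inequality $\mu\ge\theta_0$ always holds, so $\widehat X_0$ is the open set of $D_{b,\theta_0}$-semistable points. Let $B\subset\widehat X_0$ be the reduced fixed locus. By Lemma~\ref{lem:limit}, $\widehat X_0$ is the set of points whose limit as $t\to0$ lies in $B$. So the closed immersion $B\to\widehat X_0/\!/\Gm$ is surjective. It follows that the reduced moduli space at the wall $\theta_0$ is $B/Z$.

\begin{lemma}\label{lem:base}
For $\st X=\st H$, the variety $B$ is a Grassmannian. For $\st X=\st R$ and $b\ge N$, it is a product of at most two Grassmannians.
\end{lemma}
\begin{proof}
For $\st H$, write $E=W^\vee$. Consider the degrees $a_\ell$ of the summands of $E$. Their residues modulo $\Z$ are fixed by $\gamma$, and their sum is $b/2$. If $a>a'+1$, then replacing $(a,a')$ by $(a-1,a'+1)$ lowers $\sum f(a_\ell)$, because $f(a+1)-f(a)=a$. So among lists with the given residues and sum, $\sum f(a_\ell)$ is least for a list contained in an interval $[c,c+1]$, where $c$ is its smallest entry. Call such a list \emph{minimal}.

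The minimal list is unique. Indeed, match the entries of two minimal lists by their residues. If their smallest entries differed, one list would dominate the other entry by entry, which is impossible for distinct lists with equal sums. If the smallest entries agree, the sum determines how many entries equal $c+1$. The same discussion applies to $F$. Moreover, $c>0$ for $E$. This is because a connected cover has all $a_\ell>0$, and our replacement does not lower the smallest entry.

A graded module \eqref{eq:graded} with the minimal list is determined by the span of those $e_\ell$ with $a_\ell=c$. This span can be any subspace of the right dimension in one eigenspace of $\gamma$. So the graded $G$-bundles with minimal lists that extend the given bundle on $\{z\ne0\}$ are parametrized by a Grassmannian for $E$, times one for $F$ if $d=4,5$ and $\st X=\st R$. Call this variety $B'$.

We check that the map to $[Y/G]$ extends over $z=0$ for each of these bundles. In the graded bases, its coordinates are constants times powers of $z$. The exponents of the nonzero coordinates are integers, so it suffices to show that they exceed $-1$. For $\st H$, the structure constants of the algebra have exponents of the form $a+a'$ or $a+a'-a''$. These are at least $c-1>-1$. For $\st R$, the exponents are the degrees of the summands of $\orb V$, whose mean is $b/N$. In a list of $n$ numbers that lies in an interval of length one, a sum of $e$ entries is at least $e$ times the mean minus $e(n-e)/n$. So the exponents are at least
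\[ \frac b4-\frac32,\qquad \frac b{12}-\frac43-\frac12,\qquad \frac b{40}-\frac65-\frac34\]
for $d=3,4,5$, respectively. For $b\ge N$, these numbers exceed $-1$.

The resulting covers are connected because $c>0$. So the minimal lists occur, they give the value $\theta_0$, and we have a bijective morphism $B'\to B$. Its inverse sends a point to the image of $H^0(E^\vee(c))$ in the fiber at infinity, and likewise for $F$. The splitting types are constant on $B$, so the inverse is a morphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The first statement of (1) follows from Lemma~\ref{lem:base}. For $\gamma=1$, the $a_\ell$ are $d-1$ integers with sum $g+d-1$, so exactly $e$ entries of the minimal list equal $c+1$. The standard representation of $\s_d$ is self-dual, so $B\cong\Gr(e,d-1)$ equivariantly.

For (2), let $\st X=\st R$. Since $\widehat X$ is smooth, the theorem of Bia\l ynicki-Birula \cite{BB} says that $B$ is smooth, and that the limit map $\widehat X_0\to B$ is Zariski locally a product with an affine space on which $\Gm$ acts linearly with positive weights. Proposition~\ref{prop:dim}(2) shows that $B$ has codimension at least two, so these affine spaces have dimension at least two.

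Suppose a point of $\widehat X_0$ has a $b$-fold branch point with $\mu=\theta_0$. By Lemma~\ref{lem:limit}, its limit as $t\to\infty$ also lies in $B$. Its orbit closure is then complete and lies in one of the affine spaces, so the point is fixed. Hence the $(b,\theta_0+)$-balanced locus is $\widehat X_0\setminus B$. The morphism $c_+$ is therefore the quotient by $Z$ of
\[ (\widehat X_0\setminus B)/\Gm\to B,\]
a locally trivial bundle of weighted projective spaces of positive dimension. The group $Z$ permutes the components transitively because $\st R$ is irreducible. So $c_+$ has relative Picard number one. By Theorem~\ref{thm:flips}, $-K$ is $c_+$-ample. Thus $c_+$ is a Mori fiber space, and Lemma~\ref{lem:base} describes its base.

In (3), the degrees of $E$ and $F$ are divisible by their ranks, so the minimal lists are constant and $B$ is a point. At this point $\ad$ is trivial and $\orb V=O(b/N)^{\oplus N}$. By \eqref{eq:N}, the weights on $H^0(\orb N)$ are $1,\dots,b/N$, each with multiplicity $N$. Removing the translation direction leaves the stated weights.
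\end{proof}

\begin{remark}
For $\gamma=1$ and any $d$, the general cover has the minimal splitting type \cite{Ba}. So the closure of the locus of covers from $H$ in $\ov H^\theta_b$ is a projective birational model of $H$ for every $\theta>\theta_0$. The last of these models maps to $\Gr(e,d-1)/\s_d$, though for large $d$ not necessarily onto it. For $d=3$ and odd $g$, this map is the cross-ratio fibration of \cite[\S9]{De1}.
\end{remark}

\end{document}
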